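\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dee}{\mathrm{d}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Trap}{\mathcal{T}}
\newcommand{\Hyp}{\mathcal{H}}
\newcommand{\Rem}{\mathcal{R}}
\newcommand{\Dql}{D_{\mathrm{ql}}}
\newcommand{\tdis}{t_{\mathrm{dis}}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem*{kam}{KAM theorem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Sharp noise thresholds for the Rechester--White diffusion law of the standard map}
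\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the momentum diffusion coefficient $D$ of the Chirikov standard map with kick strength $K$ and Gaussian noise of amplitude $\sigma$. For every large $K$ and every $\sigma\in(0,1]$ we prove that
\[
D=\frac{K^2}{4}\Big(1-2J_2(K)e^{-\sigma^2}+O\big(K^{-1}\log^5K+K^{-4}\sigma^{-2}\big)\Big).
\]
We also show that the term $K^{-4}\sigma^{-2}$ is attained in parameter windows that carry accelerator modes. This justifies the leading terms of the formula of Rechester and White and proves the scaling law predicted by Karney, Rechester and White. In particular, the quasilinear law $D\sim K^2/4$ holds uniformly in the parameter exactly when $\sigma\gg K^{-2}$, and its Bessel correction holds exactly when $\sigma\gg K^{-7/4}$. We also determine the worst-case dissipation time for weak noise. The proofs combine a coupling, which mixes all initial points outside a very small set, with an estimate of the time needed to leave that set.
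\end{abstract}

{\small\tableofcontents}

\section{Introduction}

Let $x_n\in\T=\R/2\pi\Z$ and $p_n\in\R$ be the angle and momentum of a periodically kicked rotor whose angle is disturbed by weak noise. They evolve according to the noisy standard map
\begin{equation}\label{eq:map}
\begin{cases}
p_{n+1}=p_n+K\sin x_n,\\
x_{n+1}=x_n+p_{n+1}+\sigma\xi_{n+1},
\end{cases}
\end{equation}
where $K\gg1$, $0<\sigma\le1$, and the $\xi_n$ are independent standard Gaussian variables. We take $(x_0,p_0)$ uniform on $[0,2\pi)^2$ and independent of the noise. The subject of this paper is the diffusion coefficient
\begin{equation}\label{eq:D}
D(K,\sigma)=\lim_{n\to\infty}\frac{\E(p_n-p_0)^2}{2n}.
\end{equation}

If the angles were independent, then $D$ would equal the \emph{quasilinear} value $\Dql=K^2/4$. Chirikov \cite{Chirikov} observed numerically that the diffusion rate of the standard map oscillates around this value as $K$ varies. Rechester and White \cite{RW} used the model \eqref{eq:map} to explain the oscillations and obtained
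\begin{equation}\label{eq:RW}
D\approx\Dql\Big(1-2J_2(K)e^{-\sigma^2}-2J_1(K)^2e^{-\sigma^2}+2J_3(K)^2e^{-3\sigma^2}\Big),
\end{equation}
where the $J_i$ are Bessel functions; see also \cite{RRW}. The first correction has amplitude of order $K^{-1/2}$ and the other two are $O(K^{-1})$.

Formula \eqref{eq:RW} results from discarding all correlations at lags greater than three. Karney, Rechester and White \cite{KRW} asked when this is legitimate and pointed out an obstruction. For $K$ slightly above a multiple of $2\pi$, the noiseless map has stable islands, called \emph{accelerator modes}, in which $p_n$ grows linearly. They assumed that correlations decay rapidly outside the islands and, using a scaling argument and simulations, predicted that these modes contribute an amount of order $K^{-4}\sigma^{-2}$ to $D/\Dql$. (In \cite{RW,KRW} the letter $\sigma$ denotes the variance of the noise.) To prove such a law, one must show that all other islands and all sticky orbits together contribute no more. A description of the noiseless dynamics precise enough for this purpose is not available.

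The closest rigorous results are those of Blumenthal, Xue and Young. They proved that the Lyapunov exponent is of order $\log K$ even for extremely weak noise \cite{BXY17}, and that correlations decay exponentially when the noise amplitude is at least $K^{-1+\delta}$ \cite{BXY18}. Noise of the latter size can move an orbit in one step out of the strips of width $K^{-1}$ where the map fails to expand. For weaker noise a large exponent does not imply fast mixing, as noted in \cite{DFO}. Further mixing results for randomized standard maps appear in \cite{LS,Tenaglia}. Without noise, finite-time correlation bounds and a diffusion limit were proved in \cite{Blumenthal,BDZ}, and positivity of the metric entropy for large $K$ was obtained in the recent preprints \cite{OpenAI,Slij}. None of these results controls the sum of all correlations when $\sigma\ll K^{-1}$. To our knowledge, even the quasilinear law was unproved in that regime.

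We determine here how much noise the quasilinear law and its first correction require. The thresholds can be guessed as follows. An orbit should forget its initial point after logarithmically many steps unless it meets the non-expanding strips at least twice. The exceptional initial points then occupy an area of about $K^{-2}$. The hardest such set to leave is a disk of radius $K^{-1}$, which the noise crosses in time
\begin{equation}\label{eq:tau}
\tau=(K\sigma)^{-2}.
\end{equation}
The neglected correlations should therefore sum to at most $K^{-2}\tau=K^{-4}\sigma^{-2}$. Theorem~\ref{thm:upper} proves this for all large $K$ and all $\sigma\in(0,1]$, with no logarithmic loss in this term. Theorem~\ref{thm:lower} shows that the bound is attained.

The proof adapts several classical devices. We use a variation estimate in the style of Lasota and Yorke \cite{LY} along curves transported by the map. Such curves also underlie \cite{BXY18,Blumenthal,BDZ}. We combine this estimate with Doeblin's coupling, with the averaging argument of Coulhon and Saloff-Coste \cite{CSC} for Faber--Krahn inequalities, and with the use of first integrals to bound diffusivities and dissipation times from below \cite{FP,FNW}.

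\subsection*{Organization of the paper}

Section~\ref{sec:results} contains the main results. In Section~\ref{sec:mixing} we study the chain over times of order $\log^2K$. Section~\ref{sec:upper} treats longer times and proves the upper bounds. The lower bounds are proved in Section~\ref{sec:lower}. Two lemmas on the noiseless map are proved in Appendix~\ref{app}.

\section{Setting and main results}\label{sec:results}

Let $z_n=(x_n,p_n\bmod2\pi)\in\T^2$, and let $m$ be normalized area on $\T^2$. The maps
\[
F(x,p)=(x+p+K\sin x,\ p+K\sin x),\qquad T_s(x,p)=(x+s,p)
\]
preserve $m$, and $z_{n+1}=T_{\sigma\xi_{n+1}}F(z_n)$. Thus $(z_n)$ is a stationary Markov chain with transition operator
\[
P=UH,\qquad Uh=h\circ F,\qquad H=e^{\sigma^2\partial_x^2/2}.
\]
We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of the real space $L^2(m)$, and $L^2_0$ for its mean-zero subspace. The letters $c,C$ denote positive constants independent of $K$ and $\sigma$. Throughout, $K\ge K_0$ for a sufficiently large absolute constant $K_0$, and $\Lambda=\log K$.

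\subsection{Results for the diffusion coefficient}

Define the remainder $\Rem(K,\sigma)$ by
\[
D(K,\sigma)=\frac{K^2}{4}\Big(1-2J_2(K)e^{-\sigma^2}+\Rem(K,\sigma)\Big).
\]
Our first result requires no exclusion of parameters and no lower bound on the noise.

\begin{theorem}\label{thm:upper}
For every $K\ge K_0$ and $\sigma\in(0,1]$, the limit \eqref{eq:D} exists and
\[
|\Rem(K,\sigma)|\le C\Big(\frac{\log^5K}{K}+\frac{1}{K^4\sigma^2}\Big).
\]
\end{theorem}

The second term is of the correct order in the presence of accelerator modes.

\begin{theorem}\label{thm:lower}
There is a nonempty open interval $\mathcal I\subset(0,2)$ with the following property. If $K\ge K_0$ and
\begin{equation}\label{eq:window}
K^2=(2\pi l)^2+\mu^2\quad\text{for some }l\in\mathbb N\text{ and }\mu\in\mathcal I,
\end{equation}
then for every $\sigma\in(0,1]$,
\[
\Rem(K,\sigma)\ge\frac{c}{K^4\sigma^2}-C\,\frac{\log^5K}{K}.
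\]
\end{theorem}

In the windows \eqref{eq:window}, the two theorems show that $D$ is comparable to $K^2+K^{-2}\sigma^{-2}$, uniformly in both parameters. This is the scaling predicted in \cite{KRW}. They also give the thresholds.

\begin{corollary}\label{cor:thresholds}
Let $\sigma=\sigma(K)\in(0,1]$ be a nonincreasing function of $K$. As $K\to\infty$:
\begin{itemize}
\item[(a)] $D/\Dql\to1$ if and only if $K^2\sigma\to\infty$;
\item[(b)] $D/\Dql=1-2J_2(K)e^{-\sigma^2}+o(K^{-1/2})$ if and only if $K^{7/4}\sigma\to\infty$.
\end{itemize}
\end{corollary}

\begin{proof}
Sufficiency follows from Theorem~\ref{thm:upper} and $J_2(K)=O(K^{-1/2})$. For necessity, fix $\mu\in\mathcal I$ and define $K_l$ by \eqref{eq:window}. Theorem~\ref{thm:lower} forces the stated divergence along the sequence $K_l$. It extends to all $K$ because $\sigma$ is monotone and $K_{l+1}/K_l\to1$.
\end{proof}

\begin{remark}
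The thresholds concern validity for all large $K$. For parameters without accelerator modes, weaker noise may suffice. We make no claim about the terms of order $K^{-1}$ in \eqref{eq:RW}, which are below our error bound, or about the case $\sigma=0$.
\end{remark}

\subsection{Results for the dissipation time}

Define
\[
\tdis=\min\big\{n\ge1:\ \|P^n\|_{L^2_0\to L^2_0}\le1/2\big\}.
\]

\begin{theorem}\label{thm:dis}
For every $K\ge K_0$ and $\sigma\in(0,1]$,
\[
\tdis\le C\big((K\sigma)^{-2}+\log^5K\big).
\]
If $K$ satisfies \eqref{eq:window}, then also $\tdis\ge c(K\sigma)^{-2}$.
\end{theorem}

\section{Mixing outside a small set}\label{sec:mixing}

Let $g(x,p)=\sin x$ and $\gamma_n=\langle g,P^ng\rangle=\E[\sin x_0\sin x_n]$. Since $p_n-p_0=K\sum_{j<n}\sin x_j$ and $\gamma_0=1/2$, we have
\begin{equation}\label{eq:GK}
D/\Dql=1+4\sum_{n\ge1}\gamma_n
\end{equation}
whenever the series converges absolutely. Eliminating the momentum from \eqref{eq:map} gives
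\begin{equation}\label{eq:rec}
x_{j+1}+x_{j-1}=f(x_j)+\eta_j,\qquad f(x)=2x+K\sin x,\qquad \eta_j=\sigma(\xi_{j+1}-\xi_j).
\end{equation}
Conditionally on the noise, each pair $(x_j,x_{j+1})$ is uniform on $\T^2$, being the image of $z_0$ under an area-preserving map. The mean of $e^{if}$ over $\T$ is $J_2(K)$. It follows that
\begin{equation}\label{eq:g12}
\gamma_1=0,\qquad \gamma_2=-\tfrac12\E\cos(f(x_1)+\eta_1)=-\tfrac12J_2(K)e^{-\sigma^2}.
\end{equation}
Our task is therefore to estimate $\Rem=4\sum_{n\ge3}\gamma_n$. This section proves the two finite-time estimates that we need.

\begin{proposition}\label{prop:TV}
There are an integer $N\le C\Lambda^2$ and a number $\beta\le C\Lambda^4K^{-2}$ such that the following holds for $K^{-3}\le\sigma\le1$. If $d(z)$ is the total mass of the measure $|P^N(z,\cdot)-m|$, then
\[
\int d(z)\,m(\dee z)\le\beta.
\]
\end{proposition}

\begin{proposition}\label{prop:short}
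For all $n\ge3$ and $\sigma\in(0,1]$ we have $|\gamma_n|\le Cn\Lambda/K$.
\end{proposition}

\subsection{Spreading along curves}

Fix a smooth function $\chi\colon\R\to[0,1]$ that vanishes on $[-3/2,3/2]$ and equals $1$ outside $(-2,2)$. For $R\ge1$ define on $\T$
\[
\chi_R=\chi(f'/R),\qquad \theta_R=\frac{K}{(f')^2}\one_{\{|f'|>R\}}.
\]
Since $f'=2+K\cos x$, the set $\{|f'|\le r\}$ has length at most $Cr/K$ for every $r>0$. Summing over dyadic values of $r$ gives
\begin{equation}\label{eq:ints}
\int_\T\theta_R\le\frac CR,\qquad \int_{\{|f'|>R\}}\frac1{|f'|}\le\frac{C\Lambda}{K}.
\end{equation}
We also have $|\chi_R'|\le CK|f'|^{-1}\one_{\{|f'|>R\}}$. Constants do not depend on $R$ until its value is fixed at the end of Section~\ref{sec:overlap}.

Let $I$ be $\R$ or $\T$. A sequence of smooth maps $y_j\colon I\to\T$, $j\ge0$, is an \emph{admissible family} if $y_0'\equiv0$ or $y_0'\equiv1$, $y_1'\equiv1$, and $y_{j+1}+y_{j-1}-f(y_j)$ is constant for each $j\ge1$. Let $\rho$ be a Gaussian density if $I=\R$, and the uniform density if $I=\T$. Set
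\[
W_n=\prod_{j=1}^{n-1}\chi_R(y_j),\qquad
\Omega_n=\{|f'(y_j)|>R\text{ for }1\le j<n\},\qquad r_j=\frac{y_{j+1}'}{y_j'}.
\]
Let $A_n(y)\,\dee y$ be the image of the measure $W_n\rho\,\dee s$ under $y_n$, and put
\[
V_n=\int_I\big|(W_n\rho/y_n')'\big|\,\dee s.
\]
Quotients containing cutoffs are extended by zero where the cutoffs vanish.

\begin{lemma}\label{lem:curves}
There is an absolute constant $R_*\ge8$ such that the following holds for $R\ge R_*$. On $\Omega_n$ we have $|r_j|\ge|f'(y_j)|/2$ for $1\le j<n$, and
\begin{align}
\frac1{|y_n'|}\sum_{j=1}^{n-1}\Big|\frac{r_j'}{r_j}\Big|&\le C\sum_{j=1}^{n-1}\Big(\frac2R\Big)^{n-1-j}\theta_R(y_j),\label{eq:dist1}\\
\Big|\Big(\frac{W_n}{y_n'}\Big)'\Big|&\le C\sum_{j=1}^{n-1}\Big(\frac2R\Big)^{n-1-j}W_j\,\theta_R(y_j).\label{eq:dist2}
\end{align}
Moreover,
\begin{equation}\label{eq:LY}
\Big\|A_n-\frac1{2\pi}\int_IW_n\rho\Big\|_{L^\infty}\le V_n\le2^{1-n}\|\rho'\|_{L^1}+\frac CR.
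\end{equation}
\end{lemma}

\begin{proof}
We have $r_1=f'(y_1)-y_0'$ and $r_j=f'(y_j)-1/r_{j-1}$ for $j\ge2$. The lower bound on $|r_j|$ follows by induction, and it implies
\begin{equation}\label{eq:ratio}
\Big|\frac{y_j'}{y_n'}\Big|\le\frac2{|f'(y_j)|}\Big(\frac2R\Big)^{n-1-j},\qquad 1\le j<n.
\end{equation}
Differentiating the recursion gives
\[
\Big|\frac{r_j'}{r_j}\Big|\le\frac{2K|y_j'|}{|f'(y_j)|}+\frac12\Big|\frac{r_{j-1}'}{r_{j-1}}\Big|,
\]
where the last term is absent for $j=1$. Summing over $j$ and using \eqref{eq:ratio} proves \eqref{eq:dist1}. Estimate \eqref{eq:dist2} follows from \eqref{eq:dist1} and \eqref{eq:ratio}, because $y_n''/y_n'=\sum_{j<n}r_j'/r_j$, $W_n\le W_j$, and $|W_n'|\le\sum_{j<n}W_j|\chi_R'(y_j)y_j'|$.

For smooth $\varphi\colon\T\to\R$, integration by parts gives
\[
\int_\T\varphi'A_n=-\int_I\varphi(y_n)\,(W_n\rho/y_n')'.
\]
Hence the variation of $A_n$ is at most $V_n$. This gives the first inequality in \eqref{eq:LY}, and in particular $\|A_n\|_{L^\infty}\le1+V_n$. By \eqref{eq:dist2} and \eqref{eq:ints}, for $R\ge8$,
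\[
V_n\le4^{1-n}V_1+\frac{C_1}R\sum_{j=1}^{n-1}4^{-(n-1-j)}(1+V_j),\qquad V_1=\|\rho'\|_{L^1}.
\]
If $R\ge8C_1$, induction yields $V_n\le2^{1-n}V_1+3C_1/R$.
\end{proof}

The lemma gives a bound on the joint law of two angles.

\begin{lemma}\label{lem:two}
For $0\le i<j$ and nonnegative functions $\varphi,\psi$ on $\T$,
\[
\E\Big[\varphi(x_i)\psi(x_j)\prod_{i<k<j}\one_{\{|f'(x_k)|\ge2R_*\}}\Big]\le C\|\varphi\|_{L^1}\|\psi\|_{L^1}.
\]
The same bound holds conditionally on the noise.
\end{lemma}

\begin{proof}
Condition on the noise and on $x_i$. As functions of the uniform variable $s=x_{i+1}$, the angles $y_k=x_{i+k}$ form an admissible family. With $R=R_*$, the product of indicators is at most $W_{j-i}$, and $A_{j-i}\le C$ by \eqref{eq:LY}.
\end{proof}

\subsection{Overlap of transition probabilities}\label{sec:overlap}

We now treat the first and last noise increments in a block as controls. Varying the first moves the orbit along a curve, and varying the last does the same for the backward orbit of a target point. Each intersection of the two curves in the middle of the block is a way to reach the target.

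\begin{lemma}\label{lem:overlap}
Let $k=\lceil6\Lambda\rceil$ and $K^{-3}\le\sigma\le1$. There are an absolute constant $R\ge2R_*$ and a probability measure $\nu$ on $\T^2$ such that $P^{2k}(z,\cdot)\ge\nu/64$ for every $z$ in
\[
\mathcal G=\{w\ge1/2\},\qquad w(z)=\E\Big[\prod_{j=1}^{k-1}\chi_R(x_j)\ \Big|\ z_0=z\Big].
\]
\end{lemma}

\begin{proof}
\textbf{Step 1} (the two curves): Fix $z,z'\in\T^2$ and condition on $\xi_2,\dots,\xi_{2k-1}$. The variables $s=\sigma\xi_1$ and $t=-\sigma\xi_{2k}$ are independent, with a Gaussian density $\rho$ satisfying $\|\rho'\|_{L^1}\le K^3$.

Run \eqref{eq:map} forward from $z_0=z$, and set $y_0(s)=x_0+s$ and $y_j(s)=x_j$ for $j\ge1$. Run it backward from $z_{2k}=z'$, and set $\tilde y_0(t)=x_{2k}+t$ and $\tilde y_j(t)=x_{2k-j}$ for $j\ge1$. By \eqref{eq:rec}, both families are admissible for $j\le k+1$. We mark the quantities of Lemma~\ref{lem:curves} for the second family by tildes. Put $\omega=\int W_k\rho$ and $\tilde\omega=\int\tilde W_k\rho$. By the choice of $k$, for $K$ large in terms of $R$,
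\begin{equation}\label{eq:flat}
\Big\|A_k-\frac{\omega}{2\pi}\Big\|_{L^\infty}\le V_k\le\frac CR,\qquad
\Big\|\tilde A_k-\frac{\tilde\omega}{2\pi}\Big\|_{L^\infty}\le\tilde V_k\le\frac CR.
\end{equation}

The orbit of $z$ reaches $z'$ at time $2k$ exactly when $y_k(s)=\tilde y_k(t)$ and $y_{k+1}(s)=\tilde y_{k-1}(t)$. Let
\[
\Gamma=\big\{(s,t):\ y_k(s)=\tilde y_k(t),\ |f'(y_j(s))|>R\text{ and }|f'(\tilde y_j(t))|>R\text{ for }1\le j\le k\big\}.
\]
This is a countable union of bounded arcs, each parametrized by $y=y_k=\tilde y_k$. The map $\Theta=y_{k+1}-\tilde y_{k-1}\colon\Gamma\to\T$ satisfies
\[
\partial_y\Theta=f'(y)-\frac1{r_{k-1}}-\frac1{\tilde r_{k-1}},\qquad\text{so}\qquad \tfrac12|f'(y)|\le|\partial_y\Theta|\le2|f'(y)|.
\]
At a zero of $\Theta$, transport the two partial derivatives of $(s,t)\mapsto z_{2k}$ back to the coordinates $(x_k,x_{k+1})$. They become $(y_k',y_{k+1}')$ and $-(\tilde y_k',\tilde y_{k-1}')$. Since area is preserved, the Jacobian has modulus $|y_k'\tilde y_k'\partial_y\Theta|$. By the area formula, the conditional law of $z_{2k}$ dominates $q(z')\,\dee z'$, where
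\[
q(z')=\frac12\sum_{\Gamma\cap\{\Theta=0\}}G,\qquad
G=\frac{W_k(s)\rho(s)}{|y_k'(s)|}\cdot\frac{\tilde W_k(t)\rho(t)}{|\tilde y_k'(t)|}\cdot\frac{\chi_R(y)}{|f'(y)|}.
\]

\textbf{Step 2} (counting intersections): The measure $\delta_0-\frac1{2\pi}$ on $\T$ has a primitive bounded by $1$. On each arc of $\Gamma$, the function $\Theta$ is monotone and $G$ vanishes near the ends. Integration by parts therefore gives
\[
\sum_{\Gamma\cap\{\Theta=0\}}G\ge\frac1{2\pi}\int_\Gamma G|\partial_y\Theta|\,\dee y-\int_\Gamma|\partial_yG|\,\dee y.
\]
For a given $y$ with $|f'(y)|>R$, the product of the first two factors of $G$, summed over the corresponding points of $\Gamma$, equals $A_k(y)\tilde A_k(y)$. By \eqref{eq:flat}, for $K\ge R^2$ the first term on the right is at least
\[
\frac1{4\pi}\int_\T A_k\tilde A_k\chi_R\ge\frac{\omega\tilde\omega}{8\pi^2}-\frac CR.
\]
By the product rule, the second integral is at most
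\[
\frac1R\big(V_k\|\tilde A_k\|_{L^\infty}+\tilde V_k\|A_k\|_{L^\infty}\big)+C\|A_k\|_{L^\infty}\|\tilde A_k\|_{L^\infty}\int_\T\theta_R\le\frac CR.
\]
Thus $4\pi^2q(z')\ge\omega\tilde\omega/4-C_2/R$ for an absolute constant $C_2$.

\textbf{Step 3} (conclusion): The variables $\omega$ and $\tilde\omega$ depend on disjoint sets of noise increments, and $\E\omega=w(z)$. Writing $\tilde w(z')=\E\tilde\omega$, we obtain
\[
P^{2k}(z,\dee z')\ge\Big(\frac14w(z)\tilde w(z')-\frac{C_2}R\Big)m(\dee z').
\]
Fix $R=\max(2R_*,32C_2)$. Each $\tilde y_j$ is uniform when $z'$ is uniform, so $\int(1-\tilde w)\,\dee m\le Ck/K$. Hence $\{\tilde w\ge1/2\}$ has measure at least $1/2$. Take $\nu$ to be the normalized restriction of $m$ to this set.
\end{proof}

From now on, $R$ is the constant fixed in Lemma~\ref{lem:overlap}.

\subsection{Proofs of Propositions~\ref{prop:TV} and~\ref{prop:short}}

\begin{proof}[Proof of Proposition~\ref{prop:TV}]
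Let $N=2kM$, where $M=\lceil C_3\Lambda\rceil$ and $C_3$ will be large. Call a time $j$ \emph{critical} if $|f'(x_j)|<2R$. Apply Lemma~\ref{lem:two} to two successive critical times and sum over their positions. This shows that the probability of two or more critical times in $[0,N]$ is at most $CN^2K^{-2}$.

Let $Z_i=z_{2ki}$. Given the past, if $Z_i\notin\mathcal G$ then the interval $(2ki,2ki+k)$ contains a critical time with probability at least $1/2$. Comparison with a binomial variable gives
\begin{equation}\label{eq:visits}
\P\big(\#\{0\le i<M:Z_i\notin\mathcal G\}\ge M/4\big)\le CN^2K^{-2}+(M+1)2^{-M/4}.
\end{equation}

Take a second copy $(Z_i')$, with $Z_0'$ uniform and independent of $Z_0$. By Lemma~\ref{lem:overlap}, there is a Markov coupling in which the copies merge with probability at least $1/64$ whenever both lie in $\mathcal G$, and stay together afterwards. Both copies satisfy \eqref{eq:visits}. If neither of the two events in \eqref{eq:visits} occurs, there are at least $M/2$ opportunities to merge. Given $Z_0$, the law of $Z_M'$ is $m$. Therefore
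\[
\frac12\int d(z)\,m(\dee z)\le\P(Z_M\ne Z_M')\le\Big(\frac{63}{64}\Big)^{M/2}+CN^2K^{-2}+2(M+1)2^{-M/4}.
\]
For $C_3$ large, the right-hand side is at most $C\Lambda^4K^{-2}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:short}]
Condition on the noise throughout. For fixed $x_n$, the angles $y_j=x_{n-j}$ form an admissible family in the uniform variable $s=x_{n-1}$. We denote derivatives in $s$ by dots or by $\partial_s$. The factor $\sin x_n$ is unaffected by integration by parts in $s$. Put $Q=\sqrt K$ and
\[
W^R=\prod_{j=2}^{n-1}\chi_R(x_j),\qquad W^Q=\prod_{j=2}^{n-1}\chi_Q(x_j),\qquad Z=W^R-W^Q.
\]
Let $\Omega$ be the event that $|f'(x_j)|>R$ for $2\le j<n$. Then
\[
0\le Z\le\one_\Omega\sum_{j=2}^{n-1}\one_{\{|f'(x_j)|<2Q\}},
\]
so Lemma~\ref{lem:two} gives
\begin{equation}\label{eq:Z}
\E[\varphi(x_1)Z]\le CnK^{-1/2}\|\varphi\|_{L^1}\qquad\text{for }\varphi\ge0.
\end{equation}
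We split $\E[\sin x_0\sin x_n]$ using
\[
1=W^Q+\chi_Q(x_1)Z+\big[(1-\chi_Q(x_1))Z+1-W^R\big].
\]
The bracket is nonnegative and has mean at most $Cn/K$, by \eqref{eq:Z} and a union bound.

\textbf{Step 1} (the weight $W^Q$): By van der Corput's lemma, the integral of $e^{if}$ over any subinterval of $[0,2\pi]$ is $O(K^{-1/2})$. Thus $e^{if}=J_2(K)+\zeta'$, where $\zeta$ is periodic and $|J_2(K)|+\|\zeta\|_{L^\infty}\le CK^{-1/2}$. By \eqref{eq:rec},
\[
e^{ix_0}=e^{i\eta_1}e^{-ix_2}\big(J_2(K)+\zeta'(x_1)\big).
\]
Integrate by parts, and use \eqref{eq:dist2} with $Q$ in place of $R$ together with the uniformity of each $x_j$. This gives
\[
\big|\E[e^{-ix_2}\zeta'(x_1)W^Q\sin x_n]\big|
\le\|\zeta\|_{L^\infty}\,\E\Big[\Big|\partial_s\frac{W^Q}{\dot x_1}\Big|+W^Q\Big|\frac{\dot x_2}{\dot x_1}\Big|\Big]\le\frac{C}{\sqrt K\,Q}=\frac CK.
\]
In $\E[e^{-ix_2}W^Q\sin x_n]$, we can remove the factor $\chi_Q(x_2)$ at a cost $CK^{-1/2}$. By \eqref{eq:LY}, the remaining weighted density of $x_2$ given $x_n$ is within $C/Q$ of a constant. This expectation is therefore $O(K^{-1/2})$, and the term containing $J_2(K)$ is $O(K^{-1})$.

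\textbf{Step 2} (the weight $\chi_Q(x_1)Z$): Integration by parts gives
\[
\big|\E[\sin x_0\,\chi_Q(x_1)Z\sin x_n]\big|\le\E\Big|\partial_s\Big(\frac{\chi_Q(x_1)}{r}\cdot\frac Z{\dot x_1}\Big)\Big|,\qquad r=\frac{\dot x_0}{\dot x_1}.
\]
On the support of the weight, $r=f'(x_1)-1/r_{n-2}$. Hence $|r|\ge|f'(x_1)|/2$ and $|\dot r|\le K|\dot x_1|+|\dot r_{n-2}/r_{n-2}|$. By \eqref{eq:dist1} and \eqref{eq:dist2}, the derivative above is bounded in modulus by
\[
C\theta_Q(x_1)Z+C\,\frac{\one_{\{|f'(x_1)|>Q\}}}{|f'(x_1)|}\,\one_\Omega\sum_{j=2}^{n-1}\theta_R(x_j).
\]
The first term has mean at most $Cn/K$ by \eqref{eq:Z} and \eqref{eq:ints}. The second has mean at most $Cn\Lambda/K$ by Lemma~\ref{lem:two} and \eqref{eq:ints}.
\end{proof}

\section{Proof of Theorem~\ref{thm:upper}}\label{sec:upper}

Proposition~\ref{prop:TV} forces a slowly decaying function to concentrate on a small set. We now estimate how fast the noise removes it from that set. Recall $\tau$ from \eqref{eq:tau}, and define
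\[
\eps=K^{-1/20},\qquad \Hyp=\{(x,p):K|\cos x|\ge K^{1/4}\},\qquad L=\lceil\Lambda\rceil.
\]
The first lemma concerns the noiseless map and is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:trap}
The set $\Trap=\{z:F^iz\notin\Hyp\text{ for }0\le i\le2L\}$ satisfies $m(\Trap)\le C_0K^{-2}$ for an absolute constant $C_0$.
\end{lemma}

The energy lost in one step is
\[
\En(h)=\|h\|^2-\|Ph\|^2=\langle h,(1-H^2)h\rangle.
\]
Comparing Fourier multipliers in $x$, we find
\begin{equation}\label{eq:shift}
\|Hh-h\|^2\le\En(h),\qquad \|h\circ T_s-h\|^2\le C(1+s^2/\sigma^2)\En(h).
\end{equation}
The noise acts only on the angle, but conjugating a translation by $F$ moves the momentum as well. This leads to the following inequality of Faber--Krahn type.

\begin{lemma}\label{lem:escape}
Let $h\in L^2$, $h_1=Ph$ and $e=\En(h)+\En(h_1)$. Let $S\subset\T^2$ be measurable.
\begin{itemize}
\item[(a)] If $m(S)\le C_0K^{-2}$, then $\|\one_Sh_1\|^2\le\frac14\|h_1\|^2+C(1+\tau)e$.
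\item[(b)] If $S\subset\Hyp$ and $m(S)\le\beta/\eps$, then $\|\one_Sh_1\|^2\le\eps\|h_1\|^2+C(1+\eps^2\tau)e$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\tilde T_t=F^{-1}T_tF$, that is,
\[
\tilde T_t(x,p)=\big(x+t,\ p+K\sin x-K\sin(x+t)\big).
\]
Since $h_1\circ\tilde T_t=UH(h\circ T_t)$, we have $\|h_1\circ\tilde T_t-h_1\|\le\|h\circ T_t-h\|$. Let $s,t$ be independent and uniform on $[0,\lambda/K]$, where $0<\lambda\le K$. Let $\bar h$ be the average of $h_1\circ T_s\circ\tilde T_t$ over $s$ and $t$. By \eqref{eq:shift},
\[
\|\bar h-h_1\|^2\le C(1+\lambda^2\tau)e.
\]
Jensen's inequality and the invariance of $m$ give $\|\one_S\bar h\|^2\le\alpha\|h_1\|^2$, where
\[
\alpha=\sup_{z'}\P\big(\tilde T_{-t}T_{-s}z'\in S\big).
\]
Consequently $\|\one_Sh_1\|^2\le2\alpha\|h_1\|^2+C(1+\lambda^2\tau)e$, and it remains to bound $\alpha$.

Write $z'=(x',p')$, $u=x'-s$ and $x=u-t$. Then
\[
\tilde T_{-t}T_{-s}z'=(x,\ p'+K\sin u-K\sin x).
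\]
As a function of $(s,t)$, this map has Jacobian of modulus $K|\cos u|$. It is at most $2(1+\lambda)$-to-one, since $K\sin u$ has at most two monotone pieces and ranges over an interval of length at most $\lambda$. Hence, for any $M>0$,
\begin{equation}\label{eq:alpha}
\P\big(\tilde T_{-t}T_{-s}z'\in S,\ K|\cos u|\ge M\big)\le\frac{C(1+\lambda)K^2m(S)}{\lambda^2M}.
\end{equation}

For (a), take $M=1$ and $\lambda\ge1$. Since $\P(K|\cos u|<1)\le C/\lambda$, we get $\alpha\le C/\lambda$. This is at most $1/8$ when $\lambda$ is a large constant.

For (b), take $\lambda=\eps$ and $M=K^{1/4}-1$. If the image point is in $S$, then $K|\cos u|\ge K|\cos x|-\eps\ge M$. So \eqref{eq:alpha} gives
\[
\alpha\le C\Lambda^4\eps^{-3}K^{-1/4}=C\Lambda^4\eps^2\le\eps/2.\qedhere
\]
\end{proof}

We can now bound the total energy along the evolution. The second estimate below shows that the part outside $\Trap$ is much smaller when $\tau$ is large. This gain removes the logarithm from the last term in Theorem~\ref{thm:upper}.

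\begin{proposition}\label{prop:energy}
For all $\sigma\in(0,1]$ and $h\in L^2_0$,
\begin{align}
\sum_{j\ge0}\|P^jh\|^2&\le C(\tau+\Lambda^5)\|h\|^2,\label{eq:total}\\
\sum_{j\ge0}\|\one_{\Trap^c}P^jh\|^2&\le C(\eps\Lambda\tau+\Lambda^5)\|h\|^2.\label{eq:outside}
\end{align}
\end{proposition}

\begin{proof}
Assume $\|h\|=1$. Put $h_j=P^jh$, $e_j=\En(h_j)$ and $X_n=\sum_{j=0}^n\|h_j\|^2$. By telescoping, $\sum_je_j\le1$.

\textbf{Step 1} (energy in $\Hyp$): Let $\bar\sigma=\max(\sigma,K^{-3})$, and let $\bar P=U\bar H$ be the transition operator with noise $\bar\sigma$. Apply Proposition~\ref{prop:TV} to $\bar P$ and set $B=\{d>\eps\}$, so that $m(B)\le\beta/\eps$. For $\varphi\in L^2_0$, the Cauchy--Schwarz inequality gives
\[
|\bar P^N\varphi(z)|^2\le d(z)\big(\bar P^N(\varphi^2)(z)+\|\varphi\|^2\big).
\]
Therefore $\|\one_{B^c}\bar P^N\varphi\|^2\le2\eps\|\varphi\|^2$.

Average \eqref{eq:shift} over a Gaussian $s$ of variance $\bar\sigma^2$. Since $\bar\sigma^2/\sigma^2\le1+\eps^2\tau$, we get $\|(\bar P-P)\varphi\|^2\le C(1+\eps^2\tau)\En(\varphi)$. The identity $\bar P^N-P^N=\sum_{i<N}\bar P^{N-1-i}(\bar P-P)P^i$ then yields
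\[
\|\bar P^Nh_j-h_{j+N}\|^2\le CN(1+\eps^2\tau)\sum_{i=0}^{N-1}e_{j+i}.
\]
Summing over $j$ and bounding the first $N$ terms trivially, we obtain
\[
\sum_{j=0}^n\|\one_{B^c}h_j\|^2\le4\eps X_n+CN^2(1+\eps^2\tau).
\]
Adding the estimate of Lemma~\ref{lem:escape}(b) for $S=B\cap\Hyp$ gives
\begin{equation}\label{eq:inH}
\sum_{j=0}^n\|\one_{\Hyp}h_j\|^2\le5\eps X_n+CN^2(1+\eps^2\tau).
\end{equation}

\textbf{Step 2} (energy outside $\Trap$): By \eqref{eq:shift}, $\|h_{j+1}-Uh_j\|^2\le e_j$. For $0\le i\le2L\le j$ it follows that
\[
\|\one_{F^{-i}\Hyp}h_j\|^2\le2\|\one_\Hyp h_{j-i}\|^2+4L\sum_{l=j-2L}^{j-1}e_l.
\]
The sets $F^{-i}\Hyp$ with $0\le i\le2L$ cover $\Trap^c$. Summing over $i$ and $j$ and using \eqref{eq:inH}, we find
\begin{equation}\label{eq:outT}
\sum_{j=0}^n\|\one_{\Trap^c}h_j\|^2\le C\eps\Lambda X_n+C\Lambda^5(1+\eps^2\tau).
\end{equation}

\textbf{Step 3} (conclusion): Lemmas~\ref{lem:trap} and~\ref{lem:escape}(a) give
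\[
\sum_{j=0}^n\|\one_\Trap h_j\|^2\le\tfrac14X_n+C(1+\tau).
\]
Add this to \eqref{eq:outT}. For $K$ large, the multiples of $X_n$ on the right can be absorbed, and we get $X_n\le C(\tau+\Lambda^5)$. This proves \eqref{eq:total}. Substituting into \eqref{eq:outT} and using $\eps\Lambda^4\le1$ proves \eqref{eq:outside}.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:dis}]
The norms $\|P^jh\|$ are nonincreasing, so \eqref{eq:total} gives $\|P^nh\|^2\le C(\tau+\Lambda^5)n^{-1}\|h\|^2$. This is at most $\|h\|^2/4$ once $n\ge4C(\tau+\Lambda^5)$.
\end{proof}

It follows that \eqref{eq:GK} converges absolutely, that the limit \eqref{eq:D} exists, and that
\begin{equation}\label{eq:resolvent}
\|(1-P)^{-1}\|_{L^2_0\to L^2_0}\le2\tdis\le C(\tau+\Lambda^5).
\end{equation}
For $h\in L^2_0$ and $\phi=(1-P)^{-1}h$, expanding $\|P\phi\|^2=\|\phi-h\|^2$ gives
\begin{equation}\label{eq:corrector}
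\En(\phi)=2\langle h,\phi\rangle-\|h\|^2.
\end{equation}
When $h=g$, the right-hand side equals $D/(2\Dql)$ by \eqref{eq:GK}.

We also record the time-reversal symmetry. The area-preserving involution $\iota(x,p)=(x,-p-K\sin x)$ satisfies $\iota\circ T_sF\circ\iota=(T_{-s}F)^{-1}$ and $g\circ\iota=g$. Hence $(P^*)^ng=(P^ng)\circ\iota$. For $\sigma\ge K^{-3}$, Proposition~\ref{prop:TV} now shows that the functions $b=P^Ng$ and $b^*=(P^*)^Ng$ satisfy
\begin{equation}\label{eq:b}
\|b\|_{L^\infty}\le1,\qquad \|b\|^2\le\|b\|_{L^1}=\|b^*\|_{L^1}\le\beta.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
\textbf{Case 1}: Suppose that $\sigma\ge K^{-3}$. By Proposition~\ref{prop:short},
\begin{equation}\label{eq:head}
\sum_{n=3}^{2N-1}|\gamma_n|\le CN^2\Lambda/K\le C\Lambda^5/K.
\end{equation}
Since $\gamma_{i+j}=\langle(P^*)^ig,P^jg\rangle$, time reversal shows that both $|\gamma_{2j}|$ and $|\gamma_{2j+1}|$ are at most $\|P^jg\|^2$. Thus
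\[
\sum_{n\ge2N}|\gamma_n|\le2\sum_{j\ge0}\|P^jb\|^2.
\]
By Lemma~\ref{lem:trap} and \eqref{eq:b}, $\|\one_\Trap P^jb\|^2\le C_0K^{-2}$ for every $j$. Let $j_0$ be the first index with $\|\one_{\Trap^c}P^{j_0}b\|^2\le K^{-2}$. By \eqref{eq:outside} and $\eps\Lambda^5\le1$,
\[
\sum_{j<j_0}\|P^jb\|^2\le(1+C_0)\sum_{j<j_0}\|\one_{\Trap^c}P^jb\|^2\le C(\eps\Lambda\tau+\Lambda^5)\beta\le CK^{-2}(\tau+\Lambda^9).
\]
Since $\|P^{j_0}b\|^2\le(1+C_0)K^{-2}$, estimate \eqref{eq:total} bounds the sum over $j\ge j_0$ by $CK^{-2}(\tau+\Lambda^5)$. Together with \eqref{eq:GK}, \eqref{eq:g12} and \eqref{eq:head}, this proves the theorem in this case.

\textbf{Case 2}: Suppose that $\sigma<\bar\sigma:=K^{-3}$, and use bars for quantities at noise level $\bar\sigma$. Since $D\ge0$ and $K^{-4}\sigma^{-2}\ge1$, it suffices to prove that $\Sigma:=\sum_{n\ge0}\gamma_n\le CK^{-4}\sigma^{-2}$. By Case 1, $\bar\Sigma\le CK^{-4}\bar\sigma^{-2}$.

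Let $\phi=(1-P)^{-1}g$ and $\psi=(1-\bar P^*)^{-1}g$. By \eqref{eq:corrector} and its analogue for $\bar P^*=\bar HU^{-1}$,
\[
\En(\phi)\le2\Sigma,\qquad \bar\En(U^{-1}\psi)=\|\psi\|^2-\|\bar P^*\psi\|^2\le2\bar\Sigma.
\]
As Fourier multipliers, $0\le H-\bar H\le1-\bar H^2\le(\bar\sigma/\sigma)^2(1-H^2)$. The Cauchy--Schwarz inequality therefore gives
\[
\Sigma=\langle\psi,(1-\bar P)\phi\rangle=\bar\Sigma+\langle U^{-1}\psi,(H-\bar H)\phi\rangle\le\bar\Sigma+2\frac{\bar\sigma}{\sigma}\sqrt{\bar\Sigma\,\Sigma}.
\]
Hence $\Sigma\le C(\bar\sigma/\sigma)^2\bar\Sigma\le CK^{-4}\sigma^{-2}$.
\end{proof}

\section{Proofs of the lower bounds}\label{sec:lower}

The accelerator modes enter only through the following lemma, which is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:integral}
There is a nonempty open interval $\mathcal I\subset(0,2)$ with the following property. For every $K\ge K_0$ satisfying \eqref{eq:window}, there is a Lipschitz function $v\colon\T^2\to[0,1]$, supported within distance $C/K$ of $(\pi/2,0)$, such that
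\[
v\circ F=v,\qquad \|\nabla v\|_{L^\infty}\le CK,\qquad \int v\,\dee m\ge cK^{-2}.
\]
\end{lemma}

Fix such $K$ and $v$. Then $\langle g,v\rangle\ge cK^{-2}$, $P^*v=Hv$, and $\En(v)\le\sigma^2\|\partial_xv\|^2\le C\sigma^2$. Let $h\in L^2_0$ and $\phi=(1-P)^{-1}h$. Since $0\le1-H\le1-H^2$, we have
\[
\langle h,v\rangle^2=\langle\phi,(1-H)v\rangle^2\le\En(\phi)\En(v).
\]
Together with \eqref{eq:corrector}, this gives
\begin{equation}\label{eq:test}
2\langle h,\phi\rangle\ge\En(\phi)\ge c\sigma^{-2}\langle h,v\rangle^2.
\end{equation}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:dis}]
Take $h=v-\int v\,\dee m$. The support of $v$ has measure at most $CK^{-2}$, so the Cauchy--Schwarz inequality gives $\langle h,v\rangle=\|h\|^2\ge cK^{-2}$. By \eqref{eq:test}, $\langle h,(1-P)^{-1}h\rangle\ge c\tau\|h\|^2$. Now apply the first inequality in \eqref{eq:resolvent}.
\end{proof}

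\begin{proof}[Proof of Theorem~\ref{thm:lower}]
If $\sigma\ge K^{-3/2}$, then $K^{-4}\sigma^{-2}\le K^{-1}$ and the claim follows from Theorem~\ref{thm:upper}. If $\sigma<K^{-3}$, then \eqref{eq:test} with $h=g$ gives $D/\Dql\ge cK^{-4}\sigma^{-2}$. Since $K^{-4}\sigma^{-2}\ge K^2$, the claim follows in this case too.

We may therefore assume that $K^{-3}\le\sigma\le K^{-3/2}$, so that $\tau\ge K$. Put $\phi=(1-P)^{-1}b$. By \eqref{eq:head}, it suffices to show that
\begin{equation}\label{eq:goal}
\sum_{n\ge2N}\gamma_n=\langle b^*,\phi\rangle\ge cK^{-2}\tau.
\end{equation}

\textbf{Step 1} (the pairing with $b$): We have
\[
\|(P^*)^Nv-v\|_{L^1}\le N\|Hv-v\|_{L^1}\le N\sigma\|\partial_xv\|_{L^1}\le CN\sigma/K=o(K^{-2}).
\]
Hence $\langle b,v\rangle=\langle g,(P^*)^Nv\rangle\ge cK^{-2}$, and \eqref{eq:test} yields
\begin{equation}\label{eq:sym}
\langle b,\phi\rangle\ge cK^{-2}\tau.
\end{equation}

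\textbf{Step 2} (replacing $b$ by $b^*$): By \eqref{eq:resolvent} and \eqref{eq:b},
\[
\|\phi\|^2\le C\tau^2\beta,\qquad \E|\phi(z_1)-\phi(z_0)|^2=2\langle b,\phi\rangle\le C\tau\beta.
\]
Let $\psi=\operatorname{sgn}(\phi)\max(|\phi|-\tau^{3/4},0)$. Then $|\langle b^*-b,\phi-\psi\rangle|\le2\beta\tau^{3/4}$. Chebyshev's inequality gives $m(\psi\ne0)\le C\beta\tau^{1/2}$. Since $\psi$ is a $1$-Lipschitz function of $\phi$,
\[
\E|\psi(z_1)-\psi(z_0)|\le\big(2m(\psi\ne0)\big)^{1/2}\big(\E|\phi(z_1)-\phi(z_0)|^2\big)^{1/2}\le C\beta\tau^{3/4}.
\]
Each of $\langle b^*,\psi\rangle=\E[g(z_0)\psi(z_N)]$ and $\langle b,\psi\rangle=\E[g(z_N)\psi(z_0)]$ differs from $\langle g,\psi\rangle$ by at most $\E|\psi(z_N)-\psi(z_0)|\le CN\beta\tau^{3/4}$. It follows that
\[
|\langle b^*-b,\phi\rangle|\le CN\beta\tau^{3/4}\le C\Lambda^6K^{-1/4}\cdot K^{-2}\tau.
\]
For $K$ large, this estimate and \eqref{eq:sym} imply \eqref{eq:goal}.
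\end{proof}

\appendix

\section{Proofs of the lemmas on the noiseless map}\label{app}

Both proofs magnify the map by a factor $K$ near the lines $\cos x=0$. The quadratic map that appears in this limit was studied in \cite{KRW}.

\begin{proof}[Proof of Lemma~\ref{lem:trap}]
We estimate the measure of $F^L\Trap$. The angles of a noiseless orbit starting in this set can be written, for $|j|\le L$, as
\[
x_j=\pm\frac\pi2+\frac{u_j}K,\qquad |u_j|\le2K^{1/4},
\]
with a sign depending on $j$. Reduce the equation $x_{j+1}-2x_j+x_{j-1}=K\sin x_j$ modulo $\pi$. For $|j|<L$ this gives
\[
K\cos(u_j/K)\mp\frac{u_{j+1}-2u_j+u_{j-1}}K\in\pi\Z.
\]
The left-hand side is $K+O(K^{-1/2})$. It therefore equals the multiple $\pi l$ of $\pi$ nearest to $K$, which depends neither on $j$ nor on the orbit. With $a=2K(K-\pi l)$, Taylor's formula gives
\begin{equation}\label{eq:quad}
|u_j^2-a|\le2|u_{j+1}-2u_j+u_{j-1}|+1.
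\end{equation}
Let $M_i=\max_{|j|\le i}|u_j|$. For $i<L$, estimate \eqref{eq:quad} implies
\[
M_i\le\sqrt{|a|}+1+\sqrt{8M_{i+1}}\le\sqrt{|a|}+5+\tfrac12M_{i+1}.
\]
Since $2^{-L}K^{1/4}\to0$, iteration gives $M_2\le2\sqrt{|a|}+11$. Using \eqref{eq:quad} again, we see that $u_0$ and $u_1$ belong to
\[
\big\{u\in\R:\ |u^2-a|\le C(1+\sqrt{|a|})\big\}.
\]
The length of this set is bounded uniformly in $a$. Thus $(x_0,x_1)$ lies in a set of area at most $CK^{-2}$. The lemma follows because $z\mapsto(x_0,x_1)$ preserves area.
\end{proof}

For Lemma~\ref{lem:integral} we use the KAM theorem with Whitney-smooth dependence of the invariant curves on the frequency \cite{Lazutkin,Poschel,Shang}. Applied to a Birkhoff normal form of high order, it gives the following standard statement.

\begin{kam}
Let $G_0$ be a real-analytic area-preserving map near the origin of $\R^2$. Suppose that the origin is an elliptic fixed point, that its multipliers are not roots of unity, and that its first Birkhoff coefficient is nonzero. Then there is a constant $C$ with the following property. Let $G$ be a real-analytic area-preserving map that fixes the origin and is sufficiently close to $G_0$ on a fixed complex neighborhood of it. Then there are a $C$-bi-Lipschitz embedding $\Psi$ of $\T\times[0,1]$ into the unit disk and a closed set $\mathcal C\subset[0,1]$ of length at least $1/2$ such that, for each $\omega\in\mathcal C$, the curve $\Psi(\T\times\{\omega\})$ surrounds the origin and is invariant under $G$.
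\end{kam}

\begin{proof}[Proof of Lemma~\ref{lem:integral}]
Let $K^2=(2\pi l)^2+\mu^2$ with $0<\mu<2$. Choose $x_*$ with $K\sin x_*=2\pi l$ and $K\cos x_*=-\mu$. Then $|x_*-\pi/2|\le C/K$, and $(x_*,0)$ is a fixed point of $F$ on $\T^2$. In the coordinates $x=x_*+X/K$, $p=Y/K$, the map $F$ lifts to the diffeomorphism $G$ of $\R^2$ given by
\[
Y'=Y+K^2\big(\sin(x_*+X/K)-\sin x_*\big),\qquad X'=X+Y'.
\]
As $K\to\infty$ and $\mu\to\mu_0$, it converges locally uniformly on $\mathbb C^2$ to the quadratic map $G_0$ given by
\[
Y'=Y-\mu_0X-\tfrac12X^2,\qquad X'=X+Y'.
\]
Fix $\mu_0=2-2\cos\vartheta_0\in(0,2)$ with $\vartheta_0/\pi$ irrational. The multipliers of $G_0$ at the origin are $e^{\pm i\vartheta_0}$.

To compute the twist, substitute the formal expansion
\[
X_n=a\cos n\vartheta+a^2(a_0+a_2\cos2n\vartheta)+O(a^3)
\]
into $X_{n+1}-2X_n+X_{n-1}+\mu_0X_n+X_n^2/2=0$. The terms of order $a^2$ give $a_0=-1/(4\mu_0)$ and $a_2=1/(4\mu_0(3-\mu_0))$. The resonant term of order $a^3$ then gives
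\[
2-2\cos\vartheta=\mu_0+\Big(a_0+\frac{a_2}2\Big)a^2+\dots=\mu_0-\frac{5-2\mu_0}{8\mu_0(3-\mu_0)}a^2+\dots.
\]
The coefficient of $a^2$ does not vanish, so the first Birkhoff coefficient is nonzero. The KAM theorem therefore applies to $G$ for all large $K$ and all $\mu$ in a small open interval $\mathcal I$ around $\mu_0$.

Let $\mathcal D_\omega$ be the open disk bounded by $\Psi(\T\times\{\omega\})$. We may assume that these disks increase with $\omega$. For $\omega\in\mathcal C$ the disk $\mathcal D_\omega$ is invariant, because $G$ is a homeomorphism of the plane that preserves its boundary. Hence
\[
V=\int_{\mathcal C}\one_{\mathcal D_\omega}\,\dee\omega
\]
is $G$-invariant, takes values in $[0,1]$, and is supported in the unit disk. On the curve $\Psi(\T\times\{\omega\})$ it equals $|\mathcal C\cap[\omega,1]|$. It is continuous, and constant on each component of the complement of the annulus. Since $\Psi$ is bi-Lipschitz, $V$ is $C$-Lipschitz. Moreover, $V\ge1/4$ on $\Psi(\T\times[0,1/4])$, which has area at least $c$. The function $v(x,p)=V(K(x-x_*),Kp)$, extended by zero to $\T^2$, has the required properties.
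\end{proof}

\end{document}
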